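\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\lhi}{\lambda^{\mathrm{hi}}}
\newcommand{\llo}{\lambda^{\mathrm{lo}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}
\title{Calendar spreads and robust bounds for swing and Asian options}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hobson and Norgilas~\cite{HNput,HNatoms} found the cheapest model-independent superhedge of an American put with two exercise dates. Its static part is a long position in calendar spreads. We show that this is an instance of a general principle. For any number of dates and arbitrary marginals, long calendar spreads give the sharp upper bound for swing options, for every other contract whose holder chooses between finitely many convex Lipschitz cash flows, and for Asian options. The marginal constraints may therefore be relaxed to upper bounds on calendar spreads, and the highest price is an increasing function of the prices of these spreads. The relaxation is also exact for lookback, touch and variance options on continuous paths.

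As an application we solve the multi-marginal problem for an out-of-the-money Asian call in the limit of short maturity. The highest price is asymptotic to an explicit multiple of the classical static bound, and the lowest price decays at an explicit exponential rate.
\end{abstract}

\section{Introduction}

Suppose that European calls of all strikes are traded at $n$ maturities, so that the laws $\mu_1,\dots,\mu_n$ of the discounted asset price are known. Martingale optimal transport (Hobson~\cite{Hlookback}, Beiglb\"ock et al.~\cite{BHP}, Galichon et al.~\cite{GHT}) seeks the largest expectation of an exotic payoff over martingales with these marginals, and identifies it with the cost of superhedging. The general theory says little about the shape of the hedge, or about how the bound depends on the market. In a one-factor diffusion model a convex payoff gains from an increase in volatility (El Karoui et al.~\cite{EJS}, Hobson~\cite{Hvol}). The obvious model-free analogue is false: increasing the marginals in convex order can lower the bound (Remark~\ref{rem:cx} below).

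Much more is known for options with one exercise right. Working in the framework of Hobson and Neuberger~\cite{HNeu}, Hobson and Norgilas~\cite{HNput,HNatoms} showed that the most expensive model for the two-date put is the left-curtain coupling of Beiglb\"ock and Juillet~\cite{BJ}, suitably extended when there are atoms. They also showed that the cheapest superhedge is generated by one convex function, and in~\cite{HNconvex} they extended this reduction of the dual problem to convex payoffs. Karbach~\cite{Karbach} has recently solved the put with any number of dates and extended the reduction for convex payoffs to that setting. Misirpashayev~\cite{Mis} has found the lower bound. These multi-period arguments rank two populations of paths, the exercised and the unexercised, and send one of them to its shadow in the next marginal.

Such a ranking is not available for more complicated contracts. A swing option has several exercise rights, and the value of an additional right need not be convex in the price. An Asian option has a continuum of populations, one for each value of the running sum. For the Asian option the classical upper bound is the cost of a static portfolio of calls (Simon et al.~\cite{SGD}, Albrecher et al.~\cite{ADGS}), and lower bounds were given by Albrecher et al.~\cite{AMS}. Stebegg~\cite{Stebegg} showed that the static bound need not be sharp, and described the optimisers for two dates. B\"auerle and Schmithals~\cite{BS} used directional convexity to treat two dates and finitely many strikes. Cox and K\"allblad~\cite{CK} gave a formulation by dynamic programming over measures, and Engstr\"om et al.~\cite{EKK} computed examples with several marginals. We know of no formula for either bound with a general number of marginals.

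Our starting point is a rewriting of the hedge in~\cite[Section 4.2]{HNatoms}. Its static part is $\phi(X_1)+\psi(X_2)$, where $\psi$ is convex and $\phi+\psi=\max\{(K_1-\cdot)^+,\psi\}$ is convex too. It is thus a convex claim at the first date together with the calendar spread $\psi(X_2)-\psi(X_1)$. The hedges of the maximum in Brown et al.~\cite{BHR} and Henry-Labord\`ere et al.~\cite{HOST} have a similar form. In these cases the form emerges from the solution of a particular problem. We establish it without solving the problem first.

Theorem~\ref{thm:main} states that long calendar spreads suffice for all convex exercise contracts and for Asian options. It follows that the highest price is unchanged if we admit every model whose calendar spreads are no dearer than those of the market. This gives the correct model-free form of monotonicity in volatility (Corollary~\ref{cor:mono}). For exercise contracts, Theorem~\ref{thm:gamma} shows that a cheapest superhedge exists for arbitrary marginals, and reduces the price to a deterministic minimisation. Theorem~\ref{thm:paths} extends the relaxation to path-dependent claims on a continuous asset.

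The relaxation allows us to bound the highest price from below with models which do not fit the marginals at all. In Theorem~\ref{thm:asian} we use a binomial model of this kind to find the exact short-maturity asymptotics of the highest price of an Asian call. We also find the exponential rate of the lowest price. Together these give the exact range of short-maturity implied volatilities of the Asian call. (For a single local volatility model the limit was studied by Pirjol and Zhu~\cite{PZ}.) We do not obtain a closed formula at a fixed maturity.

\section{Preliminaries and set-up}

For a finite measure $\eta$ on $\R$ with finite first moment, let $C_\eta(k)=\int(x-k)^+\eta(dx)$ and $P_\eta(k)=\int(k-x)^+\eta(dx)$. Two such measures with equal mass and mean satisfy $\eta\le_{cx}\chi$ exactly when $C_\eta\le C_\chi$. By Strassen's theorem~\cite{Strassen}, this holds exactly when a martingale kernel carries $\eta$ to $\chi$.

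A \emph{market} is a sequence of integrable probability measures $\delta_{x_0}=\mu_0\le_{cx}\mu_1\le_{cx}\dots\le_{cx}\mu_n$. Atoms are allowed, and no irreducibility is assumed. The calendar spread $(X_t-k)^+-(X_{t-1}-k)^+$ has price
\[
H_t(k)=C_{\mu_t}(k)-C_{\mu_{t-1}}(k)=P_{\mu_t}(k)-P_{\mu_{t-1}}(k)\ge0 .
\]
If $\psi$ is convex and Lipschitz then $\psi''$ is a finite positive measure and
\begin{equation}\label{eq:spread}
\psi(y)-\psi(x)=\psi'(-\infty)(y-x)+\int\{(y-k)^+-(x-k)^+\}\,\psi''(dk).
\end{equation}
So, up to a forward, $\psi(X_t)-\psi(X_{t-1})$ is a long position in calendar spreads, with price $\int H_t\,d\psi''$.

A \emph{contract} consists of a finite non-empty set $\sA$ of decision sequences $a=(a_1,\dots,a_n)$ and a payoff $F:\sA\times\R^n\to\R$ which is Lipschitz in $x=(x_1,\dots,x_n)$. The holder announces $a_t$ at date $t$. Let $\sA_t$ be the set of initial segments of length $t$ of elements of $\sA$, and write $\beta\succ\alpha$ if $\beta\in\sA_t$ extends $\alpha\in\sA_{t-1}$. A \emph{history} of length $t$ is an element of $\sA_t\times\R^t$.

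\begin{defn}
A \emph{model} is a filtered probability space with a martingale $(X_t)_{0\le t\le n}$, $X_0=x_0$, and an adapted $\sA$-valued sequence $A$. It is \emph{consistent} if $X_t\sim\mu_t$ for each $t$. It is \emph{sub-consistent} if
\[
\E[(X_t-k)^+-(X_{t-1}-k)^+]\le H_t(k),\qquad 1\le t\le n,\ k\in\R .
\]
Let $\sP$ and $\sP_\le$ be the suprema of $\E[F(A,X)]$ over consistent and over sub-consistent models respectively.
\end{defn}

As in~\cite{HNeu,HNatoms}, the filtration may be larger than that of $X$.

\begin{defn}
Let each $\Delta_t$ be a bounded Borel function of the history of length $t-1$. A \emph{superhedge} consists of such $\Delta_t$ and of Lipschitz functions $\phi_t$ with
\[
F(a,x)\le\sum_{t=1}^n\{\phi_t(x_t)+\Delta_t\cdot(x_t-x_{t-1})\}\qquad\text{for all }(a,x).
\]
Its cost is $\sum_t\int\phi_t\,d\mu_t$. A \emph{calendar superhedge} consists of such $\Delta_t$, a constant $c$, and \emph{convex} Lipschitz functions $\psi_t$ with
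\[
F(a,x)\le c+\sum_{t=1}^n\{\psi_t(x_t)-\psi_t(x_{t-1})+\Delta_t\cdot(x_t-x_{t-1})\}\qquad\text{for all }(a,x).
\]
Its cost is $c+\sum_t\int H_t\,d\psi_t''$. Let $\sD$ be the infimum of the costs of calendar superhedges.
\end{defn}

Taking expectations and using \eqref{eq:spread} gives, for every contract,
\begin{equation}\label{eq:weak}
\sP\le\sP_\le\le\sD .
\end{equation}
We need the following version of the usual duality. The proof is that of~\cite{BHP}, with the decisions added to the path as in~\cite{ADOT,AGLZ}.

\begin{lem}\label{lem:duality}
The supremum $\sP$ is attained, and equals the infimum of the costs of superhedges.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the set of probability measures on $\sA\times\R^n$ under which each $x_t$ has law $\mu_t$. It is convex and weakly compact, and the integral of a continuous function of linear growth is continuous on it. For bounded continuous $\Delta$ put $F^\Delta=F-\sum_t\Delta_t\cdot(x_t-x_{t-1})$. For $\Q\in\mathcal K$, the quantity $\inf_\Delta\int F^\Delta d\Q$ equals $\int F\,d\Q$ if $\Q$ is the law of a consistent model, and equals $-\infty$ otherwise. By the minimax theorem~\cite{Fan},
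\[
\sP=\max_{\Q\in\mathcal K}\inf_\Delta\int F^\Delta d\Q=\inf_\Delta\max_{\Q\in\mathcal K}\int F^\Delta d\Q .
\]
The last maximum is the largest integral of $G=\max_aF^\Delta(a,\cdot)$ over couplings of $\mu_1,\dots,\mu_n$. The function $G$ is continuous with linear growth. For such a function, Kantorovich duality in the form of~\cite[Section 2]{BHP} states that this largest integral is the infimum of $\sum_t\int\phi_t\,d\mu_t$, taken over $\phi_t$ in the linear span of affine functions and calls with $\sum_t\phi_t(x_t)\ge G(x)$.
\end{proof}

If $f:\R\to\R$ is continuous and has an affine minorant, let $f^c$ be its largest convex minorant. We use three standard facts. First, $f^c(x)$ is the infimum of $\int f\,d\pi$ over finitely supported probability measures $\pi$ with mean $x$. Second, $f^c$ is affine near any point at which $f^c<f$. Third, $f^c$ is Lipschitz if $f$ is.

A continuous function $f:\R^2\to\R$ is \emph{directionally convex} if
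\[
f(p+e+e')-f(p+e)-f(p+e')+f(p)\ge0,\qquad p\in\R^2,\ e,e'\in[0,\infty)^2 .
\]
Equivalently, $f$ is convex in each variable and $f(z',\cdot)-f(z,\cdot)$ is non-decreasing whenever $z<z'$. The first form shows that if $f$ is directionally convex and $c\ge0$, then so is $(z,x)\mapsto f(z+cx,x)$.

\section{An extension of calendar-spread hedging to the general case}

We consider two classes of contracts.

\begin{defn}
A \emph{convex exercise contract} has payoff
\[
F(a,x)=\sum_{t=1}^nf_t\big((a_1,\dots,a_t),x_t\big),
\]
where each $f_t(\beta,\cdot)$ is convex and Lipschitz. An \emph{Asian contract} has no decisions ($\sA$ is a singleton) and has payoff
\[
F(x)=\sum_{t=1}^nf_t(z_t,x_t),\qquad z_t=c_1x_1+\dots+c_tx_t,
\]
where each $c_t\ge0$ and each $f_t$ is directionally convex and Lipschitz.
\end{defn}

The first class contains Bermudan options, portfolios of separately exercised Bermudan options, swing options with arbitrary refraction periods and volume constraints, and storage and switching contracts with finitely many actions. The second contains $g(\sum_tc_tx_t)$ for every convex Lipschitz $g$, and in particular fixed-strike Asian calls and puts. The weights $c_t$ allow for deterministic interest rates and dividend yields.

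\begin{thm}\label{thm:main}
For every market, and for every convex exercise contract or Asian contract,
\[
\sP=\sP_\le=\sD .
\]
\end{thm}

\begin{cor}\label{cor:mono}
For these contracts $\sP$ is an increasing concave function of $(H_1,\dots,H_n)$. More precisely, let $V_0=\max_aF(a,x_0,\dots,x_0)$. If the markets $\mu$ and $\nu$ start at $x_0$ and $H^\nu_t\le\theta H^\mu_t$ for all $t$, where $\theta\ge1$, then
\[
\sP(\nu)-V_0\le\theta\,\{\sP(\mu)-V_0\}.
\]
\end{cor}

\begin{proof}
The set of calendar superhedges depends on the market only through $x_0$, and each cost is increasing and affine in $H$. The constant path shows that $c\ge V_0$, which gives the inequality.
\end{proof}

\begin{rem}\label{rem:cx}
The order on calendar spreads cannot be replaced by the convex order on marginals. Let $x_0=0$ and $\mu_2=\frac14\delta_{-2}+\frac12\delta_0+\frac14\delta_2$, and let the holder choose between $1$ at date 1 and $|X_2|$ at date 2. If $\mu_1=\delta_0$ then a model which reveals $|X_2|$ at date 1 gives $\sP=3/2$. If $\mu_1=\frac12(\delta_{-1}+\delta_1)$ then $\E|X_2|=\E|X_1|$ forces $\E[|X_2|\mid\sF_1]=1$, and so $\sP=1$.
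\end{rem}

\begin{rem}
Joint convexity of the payoff is not sufficient. Let $x_0=0$ and $F=|x_2-x_1|$. List measures by their masses at $-2,-1,0,1,2$, and take
\[
\nu_1=\tfrac16(0,2,2,2,0),\quad\nu_2=\tfrac16(1,1,2,1,1),\quad\mu_1=\tfrac16(0,3,0,3,0),\quad\mu_2=\tfrac16(1,2,0,2,1).
\]
Then $H^\nu_1\le H^\mu_1$ and $H^\nu_2=H^\mu_2$. A simple random walk step shows that $\sP(\nu)\ge1$. In any model consistent with $\mu$ we have $\E|X_2-X_1|=2\E[(X_1X_2-1)^+]\le2\Prob(|X_2|=2)=2/3$.
\end{rem}

\begin{rem}
For a single exercise right, $\sP=\sD$ is due to Hobson and Norgilas~\cite{HNconvex} when $n=2$, and can be read from Karbach~\cite[Section 5]{Karbach} for general $n$. From~\cite{HNconvex} we take the idea of replacing a static payoff by its convex minorant. Recursions of convex minorants for the dual problem appear in~\cite{BHP} and in Sester~\cite{Sester}. What we add is that the minorant should be taken of the whole remaining portfolio, and that the resulting recursion preserves directional convexity. No ranking of the paths is then needed.
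\end{rem}

We first study one step of the recursion, and then iterate it.

\subsection{The case of a single period}

Let $\psi$ and $v$ be convex and Lipschitz, and suppose that $\psi-v$ has an affine minorant. Define
\[
T_\psi v=\psi-(\psi-v)^c .
\]
This is the cash which the owner of the spread $\psi(X_t)-\psi(X_{t-1})$ needs at date $t-1$ in order to superhedge $v(X_t)$. The convexity in part (i) below is due to Beiglb\"ock et al.~\cite{BHN}. Part (ii) is a form of the classical fact that isotonic regression preserves order.

\begin{lem}\label{lem:step}
\begin{enumerate}
\item[(i)] $T_\psi v\ge v$, and both $T_\psi v$ and $\psi-T_\psi v$ are convex. If $v$ is $L$-Lipschitz then so is $T_\psi v$.
\item[(ii)] If $v_1,v_2$ are as above and $v_2-v_1$ is non-decreasing, then so is $T_\psi v_2-T_\psi v_1$.
\item[(iii)] Let $v:\R^2\to\R$ be directionally convex and Lipschitz, and let $\psi-v(z,\cdot)$ have an affine minorant for some $z$. Then it has one for every $z$, and $u(z,\cdot)=T_\psi[v(z,\cdot)]$ defines a directionally convex Lipschitz function $u$.
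\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $f=\psi-v$, $g=f^c$ and $u=\psi-g$. Then $u-v=f-g\ge0$, and $\psi-u=g$ is convex. Near a point at which $u>v$, the function $g$ is affine and so $u$ is convex. At a point at which $u=v$, a supporting line of $v$ also supports $u$. Thus the continuous function $u$ has a local supporting line at every point, and is therefore convex.

Suppose that $u'_+(x)=L+\delta$ with $\delta>0$. Then $f-g=u-v\ge\delta(\cdot-x)^+$. So $g+\delta(\cdot-x)^+$ is a convex minorant of $f$, which contradicts the maximality of $g$. By symmetry no slope of $u$ is less than $-L$.

(ii) Put $f_i=\psi-v_i$ and $g_i=f_i^c$. It suffices to show that $g_1'(x)\ge g_2'(x)$ wherever both derivatives exist. Suppose instead that $g_1'(x)<g_2'(x)$. After adding a constant to $f_2$ we may assume that $f_1\le f_2$ to the left of $x$ and $f_1\ge f_2$ to the right.

If $g_1(x)\ge g_2(x)$, consider the line through $(x,g_2(x))$ with slope $g_1'(x)$. To the left of $x$ it lies below the tangent to $g_1$, hence below $f_1\le f_2$. To the right it lies below the tangent to $g_2$, hence below $f_2$. So it lies below $g_2$ and touches $g_2$ at $x$. This is impossible, because its slope is not $g_2'(x)$. If $g_1(x)<g_2(x)$ then, in the same way, the line through $(x,g_1(x))$ with slope $g_2'(x)$ lies below $f_1$, which is again impossible.

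(iii) The functions $v(z,\cdot)$ and $v(z',\cdot)$ differ uniformly by at most a constant times $|z-z'|$. This gives the affine minorants, and shows that $u$ is Lipschitz in $z$. By (i), $u$ is convex and uniformly Lipschitz in $x$. By (ii), $u(z',\cdot)-u(z,\cdot)$ is non-decreasing for $z<z'$. Finally,
\[
u(z,x)=\psi(x)+\sup_\pi\int\{v(z,y)-\psi(y)\}\,\pi(dy),
\]
where $\pi$ runs over the finitely supported probability measures with mean $x$. So $u$ is convex in $z$.
\end{proof}

\subsection{The case of finitely many periods}\label{ssec:many}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a superhedge $(\phi,\Delta)$. By \eqref{eq:weak} and Lemma~\ref{lem:duality}, it is enough to construct a calendar superhedge which costs no more.

Let $h$ be a history of length $t$. Its \emph{state} $\xi_t$ is $(a_1,\dots,a_t)$ for an exercise contract and $z_t$ for an Asian contract, with $z_0=0$. Let $F_t(h)$ be the sum of the first $t$ terms of the payoff, and let
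\[
W_t(h)=\sum_{s\le t}\{\phi_s(x_s)+\Delta_s\cdot(x_s-x_{s-1})\}.
\]
By backward induction we construct convex Lipschitz functions $\psi_{t+1}$ and $u_t(\xi,\cdot)$ such that
\begin{equation}\label{eq:ind}
F_t(h)+u_t(\xi_t,x_t)\le W_t(h)+\psi_{t+1}(x_t)\qquad\text{for every history $h$ of length $t$.}
\end{equation}
In the Asian case $u_t$ will also be directionally convex and Lipschitz on $\R^2$. For $t=n$ take $u_n=0$ and $\psi_{n+1}=0$. Then \eqref{eq:ind} is the superhedging inequality.

Suppose that $u_t$ and $\psi_{t+1}$ have been constructed, where $t\ge1$. According to the type of contract, put
\begin{equation}\label{eq:v}
v_t(\alpha,y)=\max_{\beta\succ\alpha}\,(f_t+u_t)(\beta,y)\qquad\text{or}\qquad v_t(z,y)=(f_t+u_t)(z+c_ty,y).
\end{equation}
In both cases $v_t$ is convex and Lipschitz in $y$. In the second it is directionally convex and Lipschitz on $\R^2$. Let $h$ be a history of length $t-1$, and define the affine function
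\[
\ell_h(y)=F_{t-1}(h)-W_{t-1}(h)-\Delta_t(h)(y-x_{t-1}).
\]
Applying \eqref{eq:ind} to every extension of $h$ gives
\[
v_t(\xi_{t-1},\cdot)+\ell_h\le\phi_t+\psi_{t+1}.
\]
The left side is convex. Hence
\[
\psi_t:=(\phi_t+\psi_{t+1})^c
\]
is well defined, convex and Lipschitz, and it still dominates the left side. That is, $\ell_h$ is an affine minorant of $\psi_t-v_t(\xi_{t-1},\cdot)$. We may therefore define
\[
u_{t-1}(\xi,\cdot)=T_{\psi_t}[v_t(\xi,\cdot)]
\]
for all states $\xi$, and by Lemma~\ref{lem:step} this function has the required convexity and Lipschitz properties. Moreover
\[
\ell_h\le(\psi_t-v_t(\xi_{t-1},\cdot))^c=\psi_t-u_{t-1}(\xi_{t-1},\cdot).
\]
Evaluating at $x_{t-1}$ gives \eqref{eq:ind} for $t-1$, and the induction is complete.

Let $-\tilde\Delta_t$ be the right derivative at $x_{t-1}$ of the convex function $\psi_t-u_{t-1}(\xi_{t-1},\cdot)$. It is bounded and Borel. Along any path,
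\begin{equation}\label{eq:hedge}
\begin{split}
(f_t+u_t)(\xi_t,x_t)&\le u_{t-1}(\xi_{t-1},x_t)\\
&\le u_{t-1}(\xi_{t-1},x_{t-1})+\psi_t(x_t)-\psi_t(x_{t-1})+\tilde\Delta_t\cdot(x_t-x_{t-1}).
\end{split}
\end{equation}
Summing over $t$ gives a calendar superhedge with $c=u_0(\xi_0,x_0)$. By \eqref{eq:ind} at $t=0$ we have $c\le\psi_1(x_0)$. So the cost is at most
\[
\psi_1(x_0)+\sum_{t=1}^n\int\psi_t\,d(\mu_t-\mu_{t-1})=\sum_{t=1}^n\int(\psi_t-\psi_{t+1})\,d\mu_t\le\sum_{t=1}^n\int\phi_t\,d\mu_t. \qedhere
\]
\end{proof}

\subsection{The cheapest superhedge of an exercise contract}

The dual problem of martingale transport need not have a pointwise solution~\cite{BHP}. For convex exercise contracts it always does. A \emph{supersolution} is a family of convex Lipschitz functions $u_t(\alpha,\cdot)$, $0\le t\le n$, $\alpha\in\sA_t$, with
\[
u_n=0,\qquad u_{t-1}(\alpha,\cdot)\ge(f_t+u_t)(\beta,\cdot)\quad\text{whenever }\beta\succ\alpha .
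\]
These are the Bellman inequalities for an asset whose price never moves. Let $\Gamma^u_t$ be the smallest measure which dominates each of the measures $u_{t-1}(\alpha,\cdot)''$, $\alpha\in\sA_{t-1}$.

\begin{thm}\label{thm:gamma}
For every market and every convex exercise contract,
\begin{equation}\label{eq:gamma}
\sP=\min_{u}\Big\{u_0(x_0)+\sum_{t=1}^n\int H_t\,d\Gamma^u_t\Big\},
\end{equation}
where the minimum is over supersolutions. A minimiser gives a cheapest superhedge, which holds $\Gamma^u_t(dk)$ calendar spreads of strike $k$ over period $t$. If the cash flows are $L$-Lipschitz, it can be chosen with $\Gamma_t^u(\R)\le2nL|\sA_{t-1}|$.
\end{thm}

\begin{proof}
Given a supersolution, choose $\psi_t$ with $\psi_t''=\Gamma^u_t$. Each $\psi_t-u_{t-1}(\alpha,\cdot)$ is convex, so \eqref{eq:hedge} holds. The expression in braces is therefore the cost of a calendar superhedge, and is at least $\sP$.

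Conversely, the functions $u_t$ of Section~\ref{ssec:many} form a supersolution with $\Gamma_t^u\le\psi_t''$. By Lemma~\ref{lem:step}(i) they are $nL$-Lipschitz. So there are $nL$-Lipschitz supersolutions $u^m$ whose costs tend to $\sP$. Since $H_t\ge0$, the numbers $u^m_0(x_0)$ are bounded above. The Bellman inequalities then bound every $u^m_t(\alpha,x_0)$ from above, and together with $u^m_n=0$ they bound it from below.

Along a subsequence, $u^m$ converges locally uniformly to a supersolution $u$, and the measures $\Gamma_t^{u^m}$, whose masses are at most $2nL|\sA_{t-1}|$, converge vaguely to some $\Gamma_t$. Second derivatives also converge vaguely, so $\Gamma_t\ge\Gamma^u_t$. As $H_t$ is continuous and non-negative, $\int H_t\,d\Gamma^u_t\le\liminf_m\int H_t\,d\Gamma_t^{u^m}$. Hence $u$ is a minimiser.
\end{proof}

For example, take a swing option with $N$ rights, of which at most one may be used at each date $t$ for a convex Lipschitz reward $g_t$. The functions built from \eqref{eq:v} depend on $\alpha$ only through the number $j$ of unused rights, and vanish when $j=0$. Thus \eqref{eq:gamma} is a minimum over convex Lipschitz functions $u^j_t$ with
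\[
u^0_t=u^j_n=0,\qquad u^j_{t-1}\ge\max\{u^j_t,\ g_t+u^{j-1}_t\}.
\]
At each strike the hedger buys enough spreads to cover the largest of the $N$ gammas $(u^j_{t-1})''$.

\subsection{The case of continuous paths}

A continuous martingale is a time change of Brownian motion. Accordingly, a \emph{Brownian model} consists of a Brownian motion $B$ started at $x_0$ in a filtration $(\sG_s)$ satisfying the usual conditions, finite stopping times $0=\tau_0\le\dots\le\tau_n$ such that the stopped process $B^{\tau_n}$ is uniformly integrable, and an $\sA$-valued sequence of $\sG_{\tau_t}$-measurable decisions $A_t$. It is consistent, or sub-consistent, if $X_t=B_{\tau_t}$ is. We consider payoffs
\begin{equation}\label{eq:pathpayoff}
F(A,X)+\Phi(A,B,\tau_1,\dots,\tau_n),
\end{equation}
where $F$ is a convex exercise contract and $\Phi\ge0$ is Borel and non-decreasing in $(\tau_1,\dots,\tau_n)$. Examples of $\Phi$ are lookback and range calls, one-touch and double-touch options, calls on quadratic variation, and Bermudan versions of all of these.

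\begin{thm}\label{thm:paths}
The expectation of \eqref{eq:pathpayoff} has the same supremum over consistent and over sub-consistent Brownian models. In particular this supremum is increasing in $(H_1,\dots,H_n)$.
\end{thm}

\begin{proof}
Take a sub-consistent model with stopping times $\sigma_t$. On the same space we construct consistent stopping times $\tau_t\ge\sigma_t$. Write $C[\rho](k)=\E[(B_\rho-k)^+]$.

Start from $\tau_0=0$. Suppose that $\tau_{t-1}\ge\sigma_{t-1}$, that $B^{\tau_{t-1}}$ is uniformly integrable, and that $B_{\tau_{t-1}}\sim\mu_{t-1}$. Put $\rho=\tau_{t-1}\vee\sigma_t$ and $\rho'=\tau_{t-1}\wedge\sigma_t$. Then $B^\rho=B^{\tau_{t-1}}+B^{\sigma_t}-B^{\rho'}$ is uniformly integrable. Since $\rho'\ge\sigma_{t-1}$, Jensen's inequality gives $C[\rho']\ge C[\sigma_{t-1}]$. Hence
\[
C[\rho]=C[\tau_{t-1}]+C[\sigma_t]-C[\rho']\le C_{\mu_{t-1}}+H_t=C_{\mu_t}.
\]
So the law of $B_\rho$ precedes $\mu_t$ in convex order. Whenever $\eta\le_{cx}\chi$, Brownian motion started with law $\eta$ has a uniformly integrable embedding of $\chi$ (Chacon and Walsh~\cite{CW}, Chacon~\cite{Chacon}). Applying this to $B_{\rho+\cdot}$ gives $\tau_t\ge\rho$ with $B^{\tau_t}$ uniformly integrable and $B_{\tau_t}\sim\mu_t$.

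Keep the decisions unchanged. They remain admissible because $\sG_{\sigma_t}\subseteq\sG_{\tau_t}$. The term $\Phi$ does not decrease on any path. By the conditional Jensen inequality given $\sG_{\sigma_t}$, the expectation of the $t$-th term of $F$ does not decrease either.
\end{proof}

\section{Robust bounds for the Asian option}

Fix weights $c_t>0$ with $\sum_tc_t=1$, and consider the Asian call $(\sum_tc_tX_t-K)^+$. We study a family of markets $\mu^\eps$, all started at $x_0$, as $\eps\downarrow0$. One should think of the fixing dates as $\eps T_1<\dots<\eps T_n$. We abbreviate $C_{\mu_t^\eps}$ and $P_{\mu^\eps_t}$ to $C_t$ and $P_t$, and suppress $\eps$ in $H_t$.

\begin{ass}\label{ass}
There are an open interval $J\ni x_0$ and continuous functions $I_t:J\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] Each $I_t$ vanishes at $x_0$, is strictly monotone on either side of $x_0$, and tends to infinity at both ends of $J$. On $J\setminus\{x_0\}$ we have $I_1>\dots>I_n$.
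\item[(b)] $-\eps\log H_t\to I_t$ locally uniformly on $J$.
\item[(c)] For $k\in J$ with $k>x_0$ there is $\gamma_t(k)\in(0,\infty)$ such that $C_t(k_\eps+\eps y)/C_t(k_\eps)\to e^{-y/\gamma_t(k)}$ whenever $k_\eps\to k$ and $y\in\R$.
\end{enumerate}
\end{ass}

For lognormal marginals with log-variances $\eps T_t$, and with $m=\log(k/x_0)$ and $T_0=0$,
\[
H_t(k)=\sqrt{\frac{kx_0}{8\pi}}\int_{\eps T_{t-1}}^{\eps T_t}e^{-m^2/2w-w/8}\,\frac{dw}{\sqrt w}.
\]
Laplace's method shows that the assumption holds with $J=(0,\infty)$, $I_t=m^2/2T_t$ and $\gamma_t=1/I_t'$. In the same way it holds for normal marginals, with $J=\R$ and $I_t(k)=(k-x_0)^2/2T_t$.

For $\lambda\ge0$ let $l_t(\lambda)\le x_0\le r_t(\lambda)$ be the solutions of $I_t=\lambda$. They are continuous and strictly monotone in $\lambda$, and for $\lambda>0$,
\[
l_n(\lambda)<\dots<l_1(\lambda)<x_0<r_1(\lambda)<\dots<r_n(\lambda).
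\]
Fix $K\in J$ with $K>x_0$, and define $\lhi$ by $\sum_tc_tr_t(\lhi)=K$. Without an argument, $l_t$ and $r_t$ denote the values at $\lhi$, and $\gamma_t=\gamma_t(r_t)$. Put
\[
Q_t=\prod_{s=t}^{n-1}\frac{r_s-l_{s+1}}{r_{s+1}-l_{s+1}},\qquad\bar\gamma=\sum_{t=1}^nc_t\gamma_t,\qquad\kappa=\prod_{t=1}^nQ_t^{\,c_t\gamma_t/\bar\gamma}.
\]
Thus $Q_t$ is the probability that a martingale with values in $\{l_s,r_s\}$ at each date $s$, started from $r_t$ at date $t$, stays on the upper curve. Define also
\[
M(\lambda)=\max_{1\le t\le n}\Big\{\sum_{s<t}c_sl_s(\lambda)+r_t(\lambda)\sum_{s\ge t}c_s\Big\},\qquad\llo=\inf\{\lambda:M(\lambda)\ge K\}.
\]
Since $M\ge r_1(\cdot)$, the number $\llo$ is finite. Let $\sP^\eps$ and $\underline\sP^\eps$ be the highest and lowest prices of the Asian call over consistent models. The static bound of~\cite{SGD,ADGS} is
\[
\sS^\eps=\inf\Big\{\sum_tc_tC_t(k_t):\sum_tc_tk_t=K\Big\}.
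\]

\begin{thm}\label{thm:asian}
Under Assumption~\ref{ass} the following hold as $\eps\downarrow0$.
\begin{enumerate}
\item[(i)] $\sP^\eps/\sS^\eps\to\kappa$, and $-\eps\log\sP^\eps\to\lhi$.
\item[(ii)] If $\llo=\inf\{\lambda:M(\lambda)>K\}$, then $-\eps\log\underline\sP^\eps\to\llo$.
\end{enumerate}
\end{thm}

The proviso in (ii) excludes at most countably many strikes. For normal and lognormal marginals it excludes none, because $M$ is then convex in $\sqrt\lambda$. Note also that $\kappa<1$ whenever $n\ge2$.

\begin{rem}
Take $\mu^\eps_t=N(0,\eps t/n)$ and $c_t=1/n$. Then $r_t=-l_t$ and $\gamma_t$ are proportional to $\sqrt t$, and $\log Q_t=\frac14\log(t/n)+O(1/t)$. Hence, as $n\to\infty$,
\[
\kappa\to\exp\Big(\frac38\int_0^1\sqrt s\,\log s\,ds\Big)=e^{-1/6}.
\]
Write each exponential rate as $K^2/2\sigma^2$, so that $\sigma$ is the limiting normal implied volatility of the Asian call. As $n\to\infty$ the lowest and highest values of $\sigma$ tend to
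\[
\max_{0\le s\le1}\Big\{(1-s)\sqrt s-\frac23s^{3/2}\Big\}=\frac{2}{3\sqrt5}\qquad\text{and}\qquad\int_0^1\sqrt s\,ds=\frac23 .
\]
Brownian motion itself gives $1/\sqrt3$.
\end{rem}

We prove (i) below. Part (ii) needs a different construction, which is given in Appendix~\ref{app}.

\subsection{The static bound}

To the right of $x_0$ we have $C_t=H_1+\dots+H_t$, and to the left the same is true of $P_t$. Therefore, locally uniformly,
\begin{equation}\label{eq:rates}
-\eps\log C_t\to I_t\ \text{ on }J\cap[x_0,\infty),\qquad-\eps\log P_t\to I_t\ \text{ on }J\cap(-\infty,x_0].
\end{equation}
Let $D$ be a non-degenerate interval on one side of $x_0$, and suppose that its endpoint $k$ nearest to $x_0$ lies in $J$. Then
\begin{equation}\label{eq:cells}
-\eps\log\mu^\eps_t(D)\to I_t(k).
\end{equation}
To the right of $x_0$ this follows from \eqref{eq:rates} and the inequalities
\[
C_t(k)-2C_t(k+\delta)+C_t(k+2\delta)\le\delta\,\mu_t^\eps(D)\le\min\{\delta,\ C_t(k-\delta)\},
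\]
valid for small $\delta>0$. To the left we use puts.

For $p>0$ let $k_t(p)$ solve $C_t(k)=\gamma_tp$. It is continuous and strictly decreasing in $p$, and \eqref{eq:rates} gives $k_t(e^{-\lambda/\eps})\to r_t(\lambda)$ for $\lambda>0$. So for small $\eps$ we can choose $p=p_\eps$ such that the strikes $k_t=k_t(p)$ satisfy $\sum_tc_tk_t=K$. Then $-\eps\log p\to\lhi$ and $k_t\to r_t$. By Assumption~\ref{ass}(c),
\begin{equation}\label{eq:profile}
C_t(k_t+\eps y)/p\to\gamma_te^{-y/\gamma_t},\qquad y\in\R .
\end{equation}

We shall twice use the following fact. If convex functions on a Euclidean space converge pointwise to a finite function which tends to infinity at infinity, then their infima converge to its minimum. On the hyperplane $\sum_tc_ty_t=0$ the function $\sum_tc_t\gamma_te^{-y_t/\gamma_t}$ is of this kind, and its minimum is at the origin. Hence
\begin{equation}\label{eq:static}
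\sS^\eps/p\to\bar\gamma .
\end{equation}
From now on $y_t=\gamma_t\log(Q_t/\kappa)$. By the definition of $\kappa$ we have $\sum_tc_ty_t=0$.

\subsection{An improved superhedge}

The idea is to buy only a fraction $Q_t$ of the call of maturity $t$. If it pays out, the proceeds are staked on the price remaining near the upper curve.

Take any consistent model. The $o(p)$ terms below depend only on the marginals. Let $E=\{\sum_tc_tX_t>K\}$ and $Y_t=(X_t-k_t-\eps y_t)^+$. The payoff is at most $\sum_tc_tY_t1_E$, and by \eqref{eq:profile},
\[
\E[Y_t]/p\to\gamma_t\kappa/Q_t .
\]
Fix a small $\delta>0$, and put $\delta'=\delta/\min_tc_t$ and $G=\{X_s\le r_s+\delta\text{ for all }s\}$. By \eqref{eq:rates} and \eqref{eq:cells}, each of $\Prob(G^c)$, $C_s(r_s+\delta)$ and $P_s(l_s-\delta)$ is $o(p)$. For small $\eps$ we have $Y_t\le2\delta+(X_t-r_t-\delta)^+$, and so $\E[Y_t1_{G^c}]=o(p)$.

Since $\sum_sc_sr_s=K$, on $E\cap G$ all the events $G_s=\{r_s-\delta'\le X_s\le r_s+\delta\}$ occur. Fix $t$, and for $s\ge t$ let $Z_s=Y_t1_{G_t\cap\dots\cap G_s}$. Then $Z_s$ is $\sF_s$-measurable and $0\le Z_s\le2\delta$. For $s<n$, and with $b=l_{s+1}-\delta$,
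\[
(r_{s+1}-\delta'-b)1_{G_{s+1}}\le(X_{s+1}-b)^+=(X_s-b)+(X_{s+1}-X_s)+(b-X_{s+1})^+ .
\]
Multiplying by $Z_s$ and taking expectations gives
\[
\E[Z_{s+1}]\le\frac{r_s+\delta-b}{r_{s+1}-\delta'-b}\,\E[Z_s]+o(p).
\]
As $\delta\downarrow0$, the product of these ratios over $t\le s<n$ tends to $Q_t$. Since $Y_t1_{E\cap G}\le Z_n$ and $Z_t\le Y_t$, we conclude that
\begin{equation}\label{eq:upper}
\limsup_{\eps\downarrow0}\sP^\eps/p\le\sum_tc_tQ_t\,\frac{\gamma_t\kappa}{Q_t}=\kappa\bar\gamma .
\end{equation}

\subsection{Tightness of the bound}

By Theorem~\ref{thm:main} a sub-consistent model is enough. Fix $\theta\in(0,1)$ and a small $\delta>0$, and define lower and upper points
\[
R_t=l_t+\delta,\qquad S_t=k_t+\eps(y_t+\gamma_t).
\]
For small $\eps$ we have $R_t<x_0<S_1<\dots<S_n$. In the first period let the price jump to $S_1$ with probability $m_1$, jump to $R_1$ with probability $m_1(S_1-x_0)/(x_0-R_1)$, and otherwise remain at $x_0$ for ever. From $S_t$ it makes the martingale step to $\{R_{t+1},S_{t+1}\}$. After a downward jump it is constant.

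Let $m_t=\Prob(X_t=S_t)$, so that $m_{t+1}=m_t(S_t-R_{t+1})/(S_{t+1}-R_{t+1})$. Choose $m_1$ so that $m_n=\theta^3\kappa p/\eps$. This is possible for small $\eps$, because $p/\eps\to0$. If $\delta$, and then $\eps$, is small enough,
\begin{equation}\label{eq:mass}
m_t\le\theta^2\frac{\kappa p}{\eps Q_t},\qquad1\le t\le n .
\end{equation}

Let $h_t(k)$ be the price of the calendar spread in this model. It vanishes outside $(R_t,S_t)$. Only upward jumps contribute positively to it, so $h_t(k)\le m_t(S_t-k)^+$. We check that $h_t\le H_t$ for small $\eps$.

On $[R_t,r_t-\delta]$ the maximum of $I_t$ is less than $\lhi$. So $\eps H_t/p\to\infty$ uniformly there, and $h_t\le H_t$.

On $[r_t-\delta,S_t]$ we have $C_{t-1}/C_t\to0$ uniformly, by \eqref{eq:rates}, and so $H_t\ge\theta C_t$. The line $\ell(y)=(\kappa/Q_t)(y_t+\gamma_t-y)$ is the tangent to $\gamma_te^{-y/\gamma_t}$ at $y_t$. Hence $\gamma_te^{-y/\gamma_t}-\theta\ell(y)$ is strictly positive and tends to infinity as $y\to\pm\infty$. By \eqref{eq:profile} and convexity, for small $\eps$ we have $C_t(k_t+\eps y)\ge\theta p\,\ell(y)$ for all $y$. Together with \eqref{eq:mass} this gives
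\[
H_t(k)\ge\theta C_t(k)\ge\theta^2\frac{\kappa p}{\eps Q_t}(S_t-k)\ge h_t(k),\qquad r_t-\delta\le k\le S_t .
\]

The model is therefore sub-consistent, and Theorem~\ref{thm:main} gives
\[
\sP^\eps\ge m_n\Big(\sum_tc_tS_t-K\Big)=m_n\eps\bar\gamma=\theta^3\kappa\bar\gamma p .
\]
Let $\theta\uparrow1$. With \eqref{eq:static} and \eqref{eq:upper}, this proves Theorem~\ref{thm:asian}(i). \qed

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:asian}(ii)]
\emph{Step 1: a bound for every model.} Suppose that $M(\lambda)>K$. Then for some $t$ and some $\lambda'>\lambda$,
\[
\sum_{s<t}c_sl_s(\lambda')+r_t(\lambda)\sum_{s\ge t}c_s>K .
\]
By \eqref{eq:cells}, the event $\{X_t\ge r_t(\lambda),\ X_s\ge l_s(\lambda')\text{ for }1\le s<t\}$ has probability at least $e^{-(\lambda+o(1))/\eps}$, uniformly over consistent models. On this event $\E[\sum_sc_sX_s\mid\sF_t]-K$ is at least a positive constant. Thus $\limsup(-\eps\log\underline\sP^\eps)\le\lambda$, and by hypothesis $\lambda$ may be taken arbitrarily close to $\llo$.

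For the converse we build a consistent model in which high prices are reached only after a run along a lower curve.

\emph{Step 2: parameters.} Fix $\lambda_0\in(0,\llo)$, and $\omega>0$ such that $M\le K-2\omega$ on $[0,\lambda_0]$. Choose $\lambda_0>\lambda_1>\dots>\lambda_n$, all so close to $\lambda_0$ that $r_1(\lambda_1)<\dots<r_n(\lambda_n)$. Choose $\eta\in(0,\lambda_n)$ such that $r_n(\eta)<K$ and
\[
l_s(\lambda-\eta/2)\le l_s(\lambda)+\omega\qquad\text{for all $s$ and all }\lambda\in[\eta,\lambda_0].
\]
Choose $d_t\in(r_{t-1}(\eta),r_t(\eta))$, where $r_0(\eta)=x_0$.

A \emph{cell} is an interval $(k,k+\delta]$ with $k$ in the grid $x_0+\delta\mathbb Z$. Let $k_t^-$ and $k_t^+$ be the smallest grid points which are at least $r_t(\eta)$ and $r_t(\lambda_t)$ respectively. We take $\delta$ small, independently of $\eps$. In particular we may assume that $k_t^-\le K$ for all $t$, and that $k^-_{t-1}<d_t$ and $I_t(k_t^+)<\lambda_{t-1}$ for $t\ge2$.

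A \emph{target} is a pair $(t,D)$, where $D=(k,k+\delta]$ is a cell contained in $(k_t^-,k_t^+]$. Its \emph{level} is $\lambda=I_t(k)\in[\eta,\lambda_t]$, so that $k=r_t(\lambda)$.

\emph{Step 3: a tree for each target.} Fix a target $(t,D)$ of level $\lambda$. We define a binary tree with root $x_0$ whose nodes at dates $1,\dots,n$ are cells. Let $L_s$ be the cell containing $l_s(\lambda-\eta/2)$, and let $L_0$ be the root. For $1\le s<t$ the node $L_{s-1}$ has children $L_s$ and $(x_0+\delta,x_0+2\delta]$. The node $L_{t-1}$ has children $L_t$ and $D$. Every other node $D'$ before date $n$ has children $D'-2\delta$ and $D'+2\delta$.

For small $\delta$ there is $\zeta>0$ such that all these trees have the following properties.
\begin{enumerate}
\item[(1)] The children of a node lie on opposite sides of it, at distance at least $\delta$.
\item[(2)] Every node at date $s$ lies in $(-\infty,k_s^+]$. Unless it is the target itself, its closure lies in $J$ and $I_s\le\lambda-\zeta$ on it.
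\item[(3)] Every path through the nodes satisfies $\sum_sc_sx_s\le K$.
\end{enumerate}
Property (1) holds because the gaps between $x_0,l_1(\cdot),\dots,l_n(\cdot)$ are bounded below on $[\eta/2,\lambda_0]$. For (2), note that each node is within $(2n+1)\delta$ of $x_0$, or of $l_j(\lambda-\eta/2)$ for some $j\le s$, or of $r_t(\lambda)$ with $s\ge t$. In the last case we use, for $s>t$, that $r_t(\lambda_t)<r_s(\lambda_s)$ and that $I_t-I_s$ has a positive minimum on $[r_t(\eta),r_t(\lambda_0)]$. For (3), a path which avoids the target stays below $x_0+2n\delta$, and a path through the target has average at most $M(\lambda)+\omega+(2n+1)\delta$.

Define a martingale on the tree as follows. At date $s$, choose one of the two children and draw $X_s$ from $\mu^\eps_s$ conditioned on that cell. The probabilities of the two children are those which make the conditional mean equal to $X_{s-1}$. By (1) they are bounded below independently of $\eps$. Multiply the law of this martingale by the constant which gives the target node mass $\mu_t^\eps(D)$, and call the result $\Q_{t,D}$. By \eqref{eq:cells} its total mass is $e^{-(\lambda+o(1))/\eps}$. Its marginal at date $s\ge1$ has the form
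\[
1_{\{s=t\}}\,\mu^\eps_t|_D+\sum_{D'}e(s,D';t,D)\,\mu^\eps_s|_{D'},
\]
where the sum is finite, and the coefficients $e$ are non-negative and tend to zero by (2) and \eqref{eq:cells}.

\emph{Step 4: filling the targets.} The finite set of targets does not depend on $\eps$. So for small $\eps$ the linear system
\[
w_{s,D'}+\sum_{(t,D)}e(s,D';t,D)\,w_{t,D}=1\qquad\text{for all targets }(s,D')
\]
has a solution, and each $w_{t,D}$ tends to $1$. Put $\Q=\sum w_{t,D}\Q_{t,D}$. This is a martingale measure whose mass tends to zero, and by (3) the call pays nothing under it. For small $\eps$ its marginals $\chi_t$ satisfy $\chi_t\le\mu_t^\eps$. For $t\ge1$ they agree with $\mu^\eps_t$ on $(k_t^-,k_t^+]$ and vanish above $k_t^+$.

\emph{Step 5: the remainder.} The measures $\nu_t=\mu^\eps_t-\chi_t$, $0\le t\le n$, have a common mass and mean. We claim that they increase in convex order when $\eps$ is small. We must show that $C_{\nu_{t-1}}\le C_{\nu_t}$, or equivalently that
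\[
C_{\chi_t}-C_{\chi_{t-1}}=P_{\chi_t}-P_{\chi_{t-1}}\le H_t .
\]
For $k\ge k_t^+$ this holds because $C_{\chi_t}(k)=0$.

Let $k\le d_t$. A tree of level $\lambda$ contributes at most $e^{-(\lambda+o(1))/\eps}$ to $P_{\chi_t}(k)$, and contributes nothing if $k$ is to the left of all its nodes at date $t$. Otherwise, either $k\le x_0$ and $I_t(k)\le\lambda-\zeta$ by (2), or $k>x_0$ and $I_t(k)\le I_t(d_t)<\eta\le\lambda$. By Assumption~\ref{ass}(b), $P_{\chi_t}\le H_t$ on $(-\infty,d_t]$ for small $\eps$.

Finally let $d_t\le k\le k_t^+$. If $t=1$ then $C_{\nu_0}(k)=0$. If $t\ge2$ then $\nu_{t-1}$ has no mass in $(k_{t-1}^-,k_{t-1}^+]$, and $k_{t-1}^-<k$. Hence
\[
C_{\nu_{t-1}}(k)\le\int_{(k_{t-1}^+,\infty)}(x-x_0)\,\mu^\eps_{t-1}(dx)\le e^{-(\lambda_{t-1}+o(1))/\eps}.
\]
On the other hand $C_{\nu_t}(k)\ge C_t(k_t^+)=e^{-(I_t(k_t^+)+o(1))/\eps}$. Since $I_t(k_t^+)<\lambda_{t-1}$, the claim follows.

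By Strassen's theorem there is a martingale measure with marginals $\nu_t$. Adding it to $\Q$ gives a consistent model. The payoff vanishes under $\Q$, and is always at most $\sum_tc_t(x_t-K)^+$. Since $k_t^-\le K$,
\[
\underline\sP^\eps\le\sum_tc_tC_{\nu_t}(K)\le\sum_tc_t\int_{(k_t^+,\infty)}(x-x_0)\,\mu^\eps_t(dx)\le e^{-(\lambda_n+o(1))/\eps}.
\]
As $\lambda_n$ may be taken arbitrarily close to $\llo$, the proof is complete.
\end{proof}

\end{document}
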